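\documentclass{article}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}

\title{The Classification of Magnetic Geodesic Flows \\ with a Quadratic Integral on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all magnetic geodesic flows on closed oriented surfaces which have a first integral quadratic in the momenta on all energy levels. On the torus, such an integral is known to force a linear one. We show that this fails on the sphere, and that the remaining flows belong to two explicit families, each depending on finitely many parameters. In particular, on the round sphere the admissible fields are the axially symmetric ones and the fields $\pm\langle A\gamma,\gamma\rangle^{-3/2}$, with $A$ positive definite. The proof continues the smooth data to elliptic functions and counts their zeros and poles.
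\end{abstract}

\tableofcontents

\section{Introduction}

We study a particle of unit mass and charge which moves on a closed oriented surface $(M,g)$ under the influence of a magnetic field $B$ and of no other force. The Lorentz force does no work, so the kinetic energy $H$ is conserved, and the resulting \emph{\textbf{magnetic geodesic flow}} is integrable as soon as it has one more independent integral. The search for mechanical systems in which this integral is polynomial in the momenta goes back to \cite{Bi1927}; see \cite{BMMT2018} for a survey of the problem on closed surfaces. An integral of degree one comes from a one-parameter group of isometries preserving the field. Degree two is therefore the first case in which a flow can be integrable without a visible symmetry.

For $B=0$, this case was settled by \cite{Ko1982} and \cite{Ki1991}, and the metrics in question depend on two arbitrary functions. For $B\neq0$, the answer is known on the torus: by \cite{ABM2017} and \cite{Ta2016}, a quadratic integral valid on all energy levels forces a linear one (see \cite{AV2019} for higher degrees). Surfaces of higher genus carry no such integral, which leaves the sphere. The classical examples there arise by reduction from the dynamics of a rigid body, and they come with a potential; see for instance \cite{DGJ2026}. Systems on the sphere with a potential and a \emph{constant} field were studied by \cite{VY2020}. The local problem with a potential was investigated by \cite{DGRW1985}, \cite{Ye1992}, \cite{FF1997}, \cite{MS2006} and \cite{Ma2013}, who found many families of solutions. We are not aware of a classification of the purely magnetic flows on the sphere, nor of an example there without a linear integral.

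In this paper, we complete the classification in degree two. The rigidity found on the torus turns out to fail on the sphere, even for the round metric $g_0$. If $A$ is a positive definite symmetric matrix and $q(\gamma)=\langle A\gamma,\gamma\rangle$ for $\gamma\in S^2\subset\mathbb R^3$, then the field
\[
B=\kappa\,q^{-3/2}
\]
is integrable on the round sphere at all energies. When $\kappa\ne0$ and the eigenvalues of $A$ are distinct, it has no continuous symmetry. We prove that these are the only such fields on the round sphere.

For arbitrary smooth metrics, we show that a flow with $B\not\equiv0$ which has a quadratic integral but no linear one belongs to one of two families. In the \emph{\textbf{first family}}, the metric is $g_0/q$ and the field is an affine function of $\gamma$ divided by $\sqrt q$. In the \emph{\textbf{second family}}, which contains the example above, metric and field are given in sphero-conical coordinates by a rational function of degree at most two. The precise statement is theorem~\ref{thm:main}. Thus a non-zero field removes the arbitrary functions of the geodesic case, and forces the data to be real-analytic unless there is a symmetry.

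Our starting point is the local system of equations used by the authors cited above, together with a holomorphic function which also underlies the results on the torus. We expect that, locally, both families can be obtained by specializing the formulas of Yehia and of Marikhin and Sokolov, and we claim no novelty for the local expressions. Our contribution is to exhibit these flows on a closed surface and to prove that the list is complete. The argument is global and does not use a local classification. On the sphere, the holomorphic function has poles. We use them to show that the conformal factor of the metric is built from an elliptic function, whose order is then bounded by a count of zeros and poles.

\paragraph{Outline of this Paper.} In section~\ref{sec:classical} we recall the normal form for the leading term of the integral and derive the equations for the remaining terms. The two families are constructed in section~\ref{sec:families}, and in section~\ref{sec:class} we prove that there are no others. Some consequences and open questions are discussed in section~\ref{sec:outlook}. Standard facts about sphero-conical coordinates are collected in appendix~\ref{app}.

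\section{Quadratic Integrals: Classical Formulation}\label{sec:classical}

Throughout, $M$ is closed, connected and oriented, all data are $C^\infty$, and $B\not\equiv0$. We write $\sigma=B\,\vol_g$ for the magnetic two-form. The equation of motion is $\nabla_t\dot\gamma=B\,J\dot\gamma$, where $J$ is the rotation by $\pi/2$. We consider first integrals
\[
F=F_2+F_1+F_0
\]
on the whole of $T^*M$, with $F_k$ homogeneous of degree $k$ in the momenta, and we call $F$ \emph{\textbf{non-trivial}} if it is not a linear combination of $H$ and $1$. A \emph{\textbf{linear integral}} is one with $F_2=0$ and $F_1\not\equiv0$.

\paragraph{The Leading Term.} The cubic terms in $\dot F=0$ say that $F_2$ is an integral of the geodesic flow. If $F$ is non-trivial and $F_2=cH$, then $F-cH$ is a linear integral. Otherwise we use the following classical result of \cite{Ko1982} and \cite{Ki1991}; see also \cite{BMF1998}.

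\begin{proposition}\label{prop:kol}
Let $F_2$ be a homogeneous quadratic integral of the geodesic flow which is not a constant multiple of $H$. After rescaling $F_2$ and adding a multiple of $H$, there is a holomorphic coordinate $z=x+iy$ in which
\begin{equation}\label{liouville}
g=\lambda\,(dx^2+dy^2),\qquad \lambda=u(x)-v(y),\qquad F_2=\frac{v\,p_1^2+u\,p_2^2}{\lambda},
\end{equation}
and one of the following holds.
\begin{itemize}
\item[\rm(T)] $M$ is a torus with universal cover $\mathbb C$, and the deck transformations are translations which preserve $u$ and $v$.
\item[\rm(R)] $M$ is a sphere of revolution, $e^z$ is a global coordinate away from the two poles, and $v=0$.
\item[\rm(S)] $M=E/\{\pm1\}$ is a sphere, where $E=\mathbb C/\Lambda$ and $\Lambda=\mathbb ZL_1+i\mathbb ZL_2$ with $L_1,L_2>0$. The functions $u$ and $v$ are smooth, even and non-constant, with periods $L_1$ and $L_2$.
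\end{itemize}
\end{proposition}

In case (S), we denote by $E_2$ the set of the four half-periods. These are the branch points of $E\to M$, and the formulas below are understood on $E\setminus E_2$.

\paragraph{The Lower-Order Terms.} Write $F_1=2(a\,p_1+b\,p_2)$.

\begin{proposition}
With $F_2$ as in \eqref{liouville}, the function $F$ is an integral if and only if
\begin{gather}
a_x=b_y=\frac{v'b-u'a}{2\lambda},\label{eq1}\\
\lambda B=-(a_y+b_x),\label{eq2}\\
dF_0=2\lambda B\,(a\,dy-b\,dx).\label{eq3}
\end{gather}
Given \eqref{eq1} and \eqref{eq2}, equation \eqref{eq3} holds if and only if
\begin{equation}\label{holo}
r=F_0+(a+ib)^2
\end{equation}
is holomorphic. In particular, \eqref{eq3} has local real solutions if and only if $ab$ is harmonic.
\end{proposition}

\begin{proof}
The equations of motion are $\dot x=p_1/\lambda$, $\dot y=p_2/\lambda$ and
\[
\dot p_1=\frac{u'}{\lambda}H-Bp_2,\qquad \dot p_2=-\frac{v'}{\lambda}H+Bp_1 .
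\]
As $F_2=2uH-p_1^2$, we get $\dot F_2=2Bp_1p_2$. The coefficients of $p_1^2$ and $p_2^2$ in $\dot F$ now give \eqref{eq1}, that of $p_1p_2$ gives \eqref{eq2}, and the linear terms give \eqref{eq3}. By the first two equations, $2\partial_{\bar z}(a+ib)=-i\lambda B$, so that $\partial_{\bar z}(a+ib)^2=\lambda B(b-ia)$. Equation \eqref{eq3} says that $\partial_{\bar z}F_0$ is the negative of this. Finally, $\operatorname{Im}r=2ab$.
\end{proof}

Equation \eqref{eq1} provides local functions $\varphi$ and $\psi$ with
\[
d\varphi=b\,dx+a\,dy,\qquad d\psi=\lambda(b\,dx-a\,dy).
\]
We call $\psi$ the \emph{\textbf{stream function}}, since $a\partial_x+b\partial_y=J\nabla_g\psi$. In terms of $\varphi$, equations \eqref{eq1} and \eqref{eq2} read
\begin{equation}\label{epd}
2\lambda\varphi_{xy}=v'\varphi_x-u'\varphi_y,\qquad \lambda B=-(\varphi_{xx}+\varphi_{yy}).
\end{equation}
The function $\varphi=\log\lambda$ always solves the first of these, with $\psi=u+v$. We will also use the following consequences of \eqref{eq1}:
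\begin{equation}\label{squares}
(\lambda b^2)_y=-u'\,ab,\qquad (\lambda a^2)_x=v'\,ab .
\end{equation}

\paragraph{The Fractional-Linear Symmetry.} Equation \eqref{eq1} is unchanged when the same affine map is applied to $u$ and $v$. As in \cite{MS2006}, this extends to fractional-linear maps.

\begin{lemma}\label{lem:mob}
Let $\mu\in\mathbb R$ be such that $q=(\mu-u)(\mu-v)>0$, and put
\[
\tilde u=\frac1{\mu-u},\quad \tilde v=\frac1{\mu-v},\quad
\tilde a=\sqrt{\frac{\mu-u}{\mu-v}}\;a,\quad \tilde b=\sqrt{\frac{\mu-v}{\mu-u}}\;b .
\]
Then $(u,v,a,b)$ satisfies \eqref{eq1} if and only if $(\tilde u,\tilde v,\tilde a,\tilde b)$ does. The quantities $ab$, $\lambda b^2/u'$ and $\lambda a^2/v'$ are unchanged, and
\begin{equation}\label{mobpsi}
\tilde\lambda=\lambda/q,\qquad d\tilde\psi=q^{-3/2}\bigl(|\mu-v|\,\psi_x\,dx+|\mu-u|\,\psi_y\,dy\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Substitution, using $(\mu-u)/(\mu-v)=1-\lambda/(\mu-v)$, gives
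\[
\tilde b_y-\frac{\tilde v'\tilde b-\tilde u'\tilde a}{2\tilde\lambda}
=\sqrt{\frac{\mu-v}{\mu-u}}\left(b_y-\frac{v'b-u'a}{2\lambda}\right),
\]
and similarly for $\tilde a_x$. The other statements follow directly from the definitions.
\end{proof}

\section{Two Integrable Families on the Sphere}\label{sec:families}

\paragraph{The Equations in Vector Form.} Let $g=\varrho\,g_0$ and $\sigma=\beta\,\vol_0$ on the unit sphere. We regard the momentum $p$ as a tangent vector by means of $g_0$, and we put $L=\gamma\times p$. In the time $d\tau=dt/\varrho$, the equations of motion are
\begin{equation}\label{vec}
\gamma'=p,\qquad L'=H\,\gamma\times\nabla\varrho-\beta\,p,\qquad H=\frac{|p|^2}{2\varrho}.
\end{equation}
Let $A$ be symmetric and positive definite, let $q=\langle A\gamma,\gamma\rangle$ and $\hat A=(\det A)A^{-1}$, and abbreviate $A_{\gamma p}=\langle A\gamma,p\rangle$ and so on. Since $\hat AL=A\gamma\times Ap$ and $p=L\times\gamma$, we have
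\[
W:=\langle\hat AL,p\rangle=A_{\gamma L}A_{\gamma p}-qA_{pL}.
\]
If $\varrho$ is a function of $q$, then $\gamma\times\nabla\varrho$ is orthogonal to $A\gamma$, and therefore
\begin{equation}\label{aux}
\bigl(q^{-1/2}A_{\gamma L}\bigr)'=-q^{-3/2}W-\beta\,q^{-1/2}A_{\gamma p}.
\end{equation}

\begin{proposition}\label{prop:round}
On the round sphere, the field $B=\kappa\,q^{-3/2}$ has the integral
\[
F=\langle\hat AL,L\rangle-2\kappa\,\frac{\langle A\gamma,L\rangle}{\sqrt q}+\frac{\kappa^2}{q}.
\]
\end{proposition}

\begin{proof}
Here $\varrho=1$ and $\beta=B$. The three terms have derivatives $-2BW$, $\;2BW+2\kappa^2q^{-2}A_{\gamma p}$ and $-2\kappa^2q^{-2}A_{\gamma p}$, respectively.
\end{proof}

\paragraph{The First Family.} For $e_0\in\mathbb R$ and $e\in\mathbb R^3$, consider
\begin{equation}\label{famI}
g=\frac{g_0}{q},\qquad B=\frac{e_0+\langle e,\gamma\rangle}{\sqrt q}.
\end{equation}

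\begin{proposition}\label{prop:famI}
The flow of \eqref{famI} has the integral
\[
F=\langle\hat AL,L\rangle+|A\gamma|^2|L|^2+2q\,\langle\nabla B,L\rangle+B^2 .
\]
\end{proposition}

\begin{proof}
Now $\beta=B/q$ and $2H=q|p|^2$, so that $L'=-q^{-1}|p|^2\,\gamma\times A\gamma-\beta p$. From
\[
\langle\hat AL,\gamma\times A\gamma\rangle=q\langle Ap,A\gamma\rangle-|A\gamma|^2A_{\gamma p}=\tfrac12q^2\bigl(|A\gamma|^2/q\bigr)'
\]
and $|A\gamma|^2|L|^2=2H|A\gamma|^2/q$, we see that the quadratic part of $F$ has derivative $-2\beta W$. Next, put $\ell=e_0+\langle e,\gamma\rangle$. Then
\[
q\langle\nabla B,L\rangle=\sqrt q\,\langle e,L\rangle-\ell\,q^{-1/2}A_{\gamma L}.
\]
Using $|p|^2\gamma\times A\gamma=A_{\gamma p}L-A_{\gamma L}\,p$, we find
\[
\bigl(\sqrt q\,\langle e,L\rangle\bigr)'=\bigl(q^{-1/2}A_{\gamma L}-\beta\sqrt q\bigr)\langle e,p\rangle .
\]
Together with \eqref{aux}, this gives $(q\langle\nabla B,L\rangle)'=\beta W-BB'$. Hence $F'=0$.
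\end{proof}

The quadratic part of $F$ is not a multiple of $H$ unless $A$ is scalar. For scalar $A$, the system \eqref{famI} is axially symmetric.

\paragraph{The Second Family.} Fix $\alpha_1<\alpha_2<\alpha_3$, put $\chi(s)=\prod_i(s-\alpha_i)$, and let $s_1\in[\alpha_2,\alpha_3]$ and $s_2\in[\alpha_1,\alpha_2]$ be the sphero-conical coordinates of appendix~\ref{app}. We use the divided differences
\[
f[s_1,s_2]=\frac{f(s_1)-f(s_2)}{s_1-s_2},\qquad
f[s_1,s_1,s_2,s_2]=\frac{f'(s_1)+f'(s_2)-2f[s_1,s_2]}{(s_1-s_2)^2}.
\]
Let $c$ and $d$ be real polynomials of degree at most two, possibly with a common factor. Assume that $d>0$ on $[\alpha_1,\alpha_3]$ and that $\xi=c/d$ satisfies $\xi[s_1,s_2]>0$ on the sphere. With $d_j=d(s_j)$ and $\kappa\in\mathbb R$, we put
\begin{equation}\label{famII}
g=\xi[s_1,s_2]\,g_0,\qquad
\sigma=2\kappa\sqrt{d_1d_2}\;(\chi/d)[s_1,s_1,s_2,s_2]\,\vol_0 .
\end{equation}
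Both divided differences are symmetric polynomials in $s_1,s_2$ divided by powers of $d_1d_2$, so that $g$ and $\sigma$ are real-analytic on the sphere. The choice $\xi=s$ and $d=|\nu-s|$, with $\nu\notin[\alpha_1,\alpha_3]$, gives a field as in proposition~\ref{prop:round}, with $q=(\nu-s_1)(\nu-s_2)$.

\begin{proposition}\label{prop:famII}
The flow of \eqref{famII} has a non-trivial quadratic integral. It is given by \eqref{liouville}--\eqref{eq3} with $u=\xi(s_1)$, $v=\xi(s_2)$ and
\begin{equation}\label{phiII}
d\varphi=\frac{\kappa}{s_1-s_2}\left(\sqrt{\frac{d_2}{d_1}}\;ds_1-\sqrt{\frac{d_1}{d_2}}\;ds_2\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $\hat d=d_2+\frac12d'(s_2)(s_1-s_2)$, which is symmetric in $s_1,s_2$. Both mixed derivatives of \eqref{phiII} equal $\kappa\hat d\,(d_1d_2)^{-1/2}(s_1-s_2)^{-2}$, so this form is closed. The first equation of \eqref{epd} then reduces to
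\[
2\,\xi[s_1,s_2]\,\hat d=\xi'(s_1)\,d_1+\xi'(s_2)\,d_2 .
\]
This identity is linear in $\xi$ and holds for constant $\xi$. If $d=(\mu-s)(\nu-s)$ and $\xi=1/(\mu-s)$, both sides equal $\frac{\nu-s_1}{\mu-s_1}+\frac{\nu-s_2}{\mu-s_2}$. The identity therefore holds when $d$ has two distinct complex roots, and in general by continuity.

Put $f=\chi/d$. Since $(ds_1/dx)^2=-4\chi(s_1)$ and $(ds_2/dy)^2=4\chi(s_2)$, we have
\begin{align*}
\varphi_{xx}&=-4\kappa\sqrt{d_1d_2}\left(\frac{f'(s_1)}{2(s_1-s_2)}-\frac{f(s_1)}{(s_1-s_2)^2}\right),\\
\varphi_{yy}&=-4\kappa\sqrt{d_1d_2}\left(\frac{f'(s_2)}{2(s_1-s_2)}+\frac{f(s_2)}{(s_1-s_2)^2}\right).
\end{align*}
The second equation of \eqref{epd} hence yields the form $\sigma$ in \eqref{famII}.

The product $ab=\varphi_x\varphi_y$ does not depend on $c$ or $d$. For $d=1$ and $\xi=s$, the field is constant and the right-hand side of \eqref{eq3} is the closed form $-2B\,d\psi$. Hence $ab$ is harmonic, and $B\,d\psi$ is closed for every choice of $c$ and $d$.

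It remains to check smoothness at the branch points. By \eqref{roundform},
\[
F_2=\sum_i\alpha_iL_i^2+2H\,\frac{s_1\xi(s_2)-s_2\xi(s_1)}{s_1-s_2},\qquad
d\psi=\kappa\,\frac{\xi[s_1,s_2]}{\sqrt{d_1d_2}}\,(d_2\,ds_1+d_1\,ds_2).
\]
Both are smooth, because $d_2\,ds_1+d_1\,ds_2$ is a polynomial one-form in $s_1+s_2$ and $s_1s_2$. So $F_1$ is smooth, and so is a primitive $F_0$ of $-2B\,d\psi$.
\end{proof}

\section{Derivation of the Classification}\label{sec:class}

In this section, $F$ is an integral whose leading term is as in proposition~\ref{prop:kol}.

\subsection{The Torus and the Spheres of Revolution}

\paragraph{The Case of Constant $r$.} In case (T), the function \eqref{holo} is bounded and hence constant. The next lemma therefore contains the known result for the torus. We need it for case (S) as well.

\begin{lemma}\label{lem:const}
Suppose that we are in case {\rm(T)} or {\rm(S)} and that $ab$ is constant. Then we are in case {\rm(T)}, and there is a linear integral.
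\end{lemma}

\begin{proof}
Consider a line $x=\mathrm{const}$ which avoids the branch points. Along it, $\lambda b^2$ is bounded, and by \eqref{squares} it has the constant derivative $-u'(x)\,ab$. So $u'ab=0$, and $\lambda b^2$ depends on $x$ only. Likewise $v'ab=0$, and $\lambda a^2$ depends on $y$ only.

If $ab\neq0$, then $\lambda$ is constant, $b=b(x)$ and $a=a(y)$. Since their product is a non-zero constant, $a$ and $b$ are constant and $B\equiv0$, which is excluded. Hence $ab=0$, and one of $\lambda a^2$, $\lambda b^2$ vanishes identically. Say $a\equiv0$, the other case being symmetric. By \eqref{eq1}, we have $b=b(x)$ and $v'b=0$, while $b\not\equiv0$ by \eqref{eq2}. So $v$ is constant, which rules out (S), and $p_2+b$ is an integral.
\end{proof}

\paragraph{The Spheres of Revolution.}

\begin{proposition}\label{prop:rev}
In case {\rm(R)}, either there is a linear integral or the system belongs to the first family.
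\end{proposition}

\begin{proof}
Put $\eta(x)=\lambda^{-1/2}$. By \eqref{eq1}, we have $a=\eta(x)f(y)$. Here $f$ is the component of the smooth vector field $a\partial_x+b\partial_y$ along the unit vector of the meridian. Letting $x\to-\infty$ and shifting $y$, we find $f=m\cos y$ for a constant $m$. Then \eqref{eq1} gives $b=m\eta'\sin y+k(x)$.

If $m=0$, the field is invariant under rotations, and Noether's theorem gives a linear integral. Otherwise, the harmonicity of
\[
ab=\tfrac12m^2\eta\eta'\sin2y+m\,\eta k\cos y
\]
means that $(\eta\eta')''=4\eta\eta'$ and $(\eta k)''=\eta k$. As $\eta\to\infty$ at both ends, a shift of $x$ brings the solutions into the form
\[
\eta^2=A_1+A_3\sinh^2x,\qquad \eta k=k_0\sinh x+k_3\cosh x,\qquad A_1,A_3>0 .
\]
Now $\eta^3(\eta''-\eta)=A_1(A_3-A_1)$, and \eqref{eq2} becomes
\begin{equation}\label{Brev}
\eta B=(A_1-A_3)\bigl(mA_1\sin y-k_3\sinh x\bigr)-k_0A_1\cosh x .
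\end{equation}
Put $\gamma=(\cos y,\sin y,\sinh x)/\cosh x$ and $A=\operatorname{diag}(A_1,A_1,A_3)$. Then $\eta=\sqrt q\,\cosh x$, and we obtain \eqref{famI}.
\end{proof}

\subsection{Continuation to the Complex Domain}

From now on we are in case (S).

\paragraph{The Elliptic Function $r$.} A holomorphic coordinate on $M$ at $\omega\in E_2$ is $(z-\omega)^2$. Since the vector field $a\partial_x+b\partial_y$ is smooth on $M$, the function $a+ib$ is odd and is $O(|z-\omega|^{-1})$. So $r$ is an even elliptic function of the form
\[
r(z)=\rho+\sum_{\omega\in E_2}\rho_\omega\,\wp(z-\omega).
\]
Let $n$ be the number of non-zero coefficients $\rho_\omega$. By lemma~\ref{lem:const}, we have $n\geq1$, and we move the origin so that $\rho_0\neq0$.

We put $t=iy$ and regard $v$ as a function of $t$, with $v'=dv/dt$ from here on. The first equation of \eqref{epd} keeps its form, with $t$ in place of $y$. Let $r^*(z)=\overline{r(\bar z)}$ and
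\begin{equation}\label{hdef}
h(x,t)=\tfrac14\bigl(r^*(x-t)-r(x+t)\bigr),\qquad P=\lambda\varphi_x^2,\qquad Q=\lambda\varphi_t^2 .
\end{equation}
For real $x$ and imaginary $t$ we have $h=\varphi_x\varphi_t$, and \eqref{squares} gives
\begin{equation}\label{PQ}
P_t=-u'h,\qquad Q_x=v'h,\qquad PQ=\lambda^2h^2 .
\end{equation}

The function $h$ is elliptic in each variable and has no residues. By \eqref{hdef}, its integral over a period in $x$ equals its integral over the same period in $t$, and this number is a constant. For the period $L_1$ it vanishes, because $Q$ is periodic in $x$ and $v'\not\equiv0$. For the period $iL_2$ it vanishes, because $P$ is periodic in $t$ and $u'\not\equiv0$. Hence the primitives of $h$ in either variable are again elliptic.

\paragraph{The Conformal Factor.} So far, $u$ and $v$ are only known to be smooth.

\begin{proposition}\label{prop:ell}
There is an even elliptic function $U$, periodic with respect to $\frac12\Lambda$, such that $u(x)=U(x)$ and $v(t)=U(t)$.
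\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of imaginary $t$ modulo $\Lambda$ with $v'(t)\neq0$ and $4t\notin\Lambda$. For $t\in\mathcal T$, the function $h(\cdot,t)$ has a double pole at $x=t$. By \eqref{PQ}, $Q(\cdot,t)$ extends to an elliptic function with a simple pole there. So $K_t=h(\cdot,t)^2/Q(\cdot,t)$ is elliptic, with a triple pole at $x=t$.

Fix $t_0\in\mathcal T$ and let $G(x,t)=\int_{t_0}^th(x,\tau)\,d\tau$. This is elliptic in $x$, with a simple pole at $x=t$ for all but finitely many $t$. Since $P=\lambda^2K_t$, integrating the first equation of \eqref{PQ} gives
\begin{equation}\label{ric}
\bigl(u-v(t)\bigr)^2K_t-\bigl(u-v(t_0)\bigr)^2K_{t_0}=-u'\,G(\cdot,t),\qquad t\in\mathcal T .
\end{equation}
For all but finitely many $t$, this is a Riccati equation $u'=R_t(u)$ whose coefficients are elliptic functions of $x$. In particular, $u$ is real-analytic outside a discrete set. Let $I$ be an interval on which it is analytic.

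The leading coefficient $(K_{t_0}-K_t)/G(\cdot,t)$ of $R_t$ has a pole at $x=t$ for all but finitely many $t$. So there are $t_1,t_2$ with $R_{t_1}\neq R_{t_2}$. The equation $R_{t_1}(u)=R_{t_2}(u)$ shows that $u|_I$ is algebraic over the field of elliptic functions, and all its branches satisfy \eqref{ric}.

For all but finitely many $t\in\mathcal T$, these branches and $K_{t_0}$ are holomorphic at $x=t$. Comparing the orders of the poles in \eqref{ric}, we see that every branch takes the value $v(t)$ at $x=t$. Two different branches cannot agree over infinitely many points of $E$. Hence $u|_I$ is the restriction of an elliptic function $U$, and $U=v$ at all but finitely many points of $\mathcal T$.

The last property shows that $U$ does not depend on $I$, so that $u=U$ on the real axis. It also shows that $v$ and $U$ have the same Taylor series on the closure of $\mathcal T$. Off this closure, $v$ is locally constant. As $U$ is not constant, the closure is the whole imaginary axis, and $v=U$ there.

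Finally, $g$ is smooth at each branch point $\omega=x_*+t_*$, so that $\lambda$ is $|z-\omega|^2=(x-x_*)^2-(t-t_*)^2$ times a smooth function. Its Taylor series thus vanishes when $x-x_*=t-t_*$. This means that $U(x_*+\tau)=U(t_*+\tau)$ for $x_*\in\{0,L_1/2\}$ and $t_*\in\{0,iL_2/2\}$. So $U$ is $\frac12\Lambda$-periodic. It is even because $u$ is.
\end{proof}

Let $s$ be the even elliptic function of order two for $\frac12\Lambda$ from appendix~\ref{app}, and write $s_1=s(x)$ and $s_2=s(t)$. This identifies $M$ with the unit sphere. By the proposition, $U=\xi(s)$ for a real rational function $\xi$ without poles on $[\alpha_1,\alpha_3]$, and $g=\xi[s_1,s_2]\,g_0$. We denote the degree of $\xi$ by $\delta$.

The formula $P=\lambda(x,t_0)^2K_{t_0}-U'(x)G$ shows that $P$ is meromorphic on $E\times E$, and so is $Q=\lambda^2h^2/P$. With $X=-P/U'(x)$ and $Y=Q/U'(t)$, the system \eqref{PQ} becomes
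\begin{equation}\label{XY}
X_t=Y_x=h,\qquad U'(x)\,U'(t)\,XY=-\lambda^2h^2\qquad\text{on }E\times E .
\end{equation}

\subsection{Counting Zeros and Poles}

We call an irreducible curve in $E\times E$ \emph{horizontal} if $t$ is constant on it, \emph{vertical} if $x$ is, and \emph{oblique} otherwise. The poles of $h$ are the $2n$ oblique curves $t=\pm x+\omega$ with $\rho_\omega\ne0$. They are double poles, and $\lambda=U(x)-U(t)$ vanishes on them.

\begin{lemma}\label{lem:orders}
Let $j$ and $j'$ be the orders of $X$ and $Y$ along an oblique curve. If $\lambda$ vanishes on the curve, then $j=j'=-1$ when the curve is a pole of $h$, and $j=j'=1$ otherwise. If $\lambda$ does not vanish on it, then $(j,j')$ is $(0,0)$, $(2,0)$ or $(0,2)$.
\end{lemma}

\begin{proof}
Let $k$ and $l$ be the orders of $h$ and $\lambda$. Then $k\neq-1$, and $l\in\{0,1\}$ because the zeros of $\lambda(x,\cdot)$ are simple for generic $x$. By \eqref{XY}, each of $j,j'$ is either $0$ or $k+1$, and $j+j'=2l+2k$.

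For $l=0$ we have $k\geq0$, and this leaves the three pairs listed. For $l=1$ it forces $j=j'=k+1$. In that case $X_t/X\sim-jU'(t)/\lambda$ and $Y_x/Y\sim jU'(x)/\lambda$ near the curve. The product of these two quantities is $h^2/(XY)=-U'(x)U'(t)/\lambda^2$. Hence $j^2=1$.
\end{proof}

\paragraph{The Bound on the Degree.} For generic $x$, the elliptic function $X(x,\cdot)$ has exactly $2n$ poles, all simple, since its derivative is $h(x,\cdot)$. The function $\lambda(x,\cdot)$ has $8\delta$ zeros. By the lemma, the $8\delta-2n$ of these which are not poles of $X$ are zeros of $X$. Therefore
\begin{equation}\label{bound}
8\delta\leq4n\leq16 ,
\end{equation}
and $\delta$ is $1$ or $2$. In treating these two cases, we use the function
\begin{equation}\label{h0}
h_0=\frac{s'(x)\,s'(t)}{(s_1-s_2)^2}=\wp_*(x-t)-\wp_*(x+t),
\end{equation}
where $\wp_*$ is the Weierstrass function of $\frac12\Lambda$. We also use the following remark: if a smooth function on a connected surface has the same square as a non-zero real-analytic function $f$, then it is $f$ or $-f$. Indeed, its Taylor series at each point is that of $f$ or that of $-f$, and the two sets so defined are closed and disjoint.

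\begin{proposition}\label{prop:deg2}
If $\delta=2$, the system belongs to the second family.
\end{proposition}

\begin{proof}
Write $\xi=c/d$ in lowest terms, with $d>0$ on $[\alpha_1,\alpha_3]$. Then $\xi[s_1,s_2]=w(s_1,s_2)/(d_1d_2)$, where $w$ is symmetric and affine in each variable, and $\xi'(s)=w(s,s)/d(s)^2$.

Equality holds in \eqref{bound}, so $X(x,\cdot)$ has no zeros other than those just counted. It therefore has the same divisor as $w(s_1,s_2)/(s_1-s_2)$, and we can write
\[
X=k(x)\,s'(x)\,\frac{w(s_1,s_2)}{w(s_1,s_1)\,(s_1-s_2)} .
\]
Differentiating in $t$ gives $h=k(x)\,h_0$. The double pole at $t=x$ shows that $k=\bar\rho_0/4$ is constant. It follows that
\[
\varphi_x^2=-\frac{U'(x)X}{\lambda}=-k\,\frac{d_2}{d_1}\,\frac{s'(x)^2}{(s_1-s_2)^2}.
\]
Hence $k=-\kappa^2$ with $\kappa$ real. For the appropriate sign of $\kappa$, the functions $\varphi_x$ and $\varphi_t=h/\varphi_x$ are those of \eqref{phiII}. By \eqref{epd}, the field is that of \eqref{famII}.
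\end{proof}

\subsection{Reduction to the Round Sphere}

Now let $\delta=1$. By lemma~\ref{lem:mob}, the quadruple $(u,v,a,b)$ is the transform of a solution of \eqref{eq1} with $U=s$ and with the same $h$, $X$ and $Y$. We first determine this solution. Until the end of proposition~\ref{prop:roundsol}, the letters $\varphi$, $\psi$ and $B$ refer to it, with $B$ defined by \eqref{eq2}. The last equation of \eqref{XY} now reads
\begin{equation}\label{XYround}
h_0\,XY=-h^2 .
\end{equation}

\begin{lemma}\label{lem:horiz}
If $X$ vanishes on a horizontal curve, or $Y$ on a vertical curve, then $h=kh_0$ for a constant $k$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so assume that $X$ vanishes on $t=t_*$. With $\tau=t-t_*$, write $X=\phi(x)\tau^j+\cdots$ and $h_0=\phi_0(x)\tau^m+\cdots$, where $j\geq1$ and $m\geq0$. Then $h=j\phi\,\tau^{j-1}+\cdots$, and \eqref{XYround} gives
\[
Y=-j^2(\phi/\phi_0)\,\tau^{j-2-m}+\cdots .
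\]
As $Y_x=h$ has higher order than this, $\phi/\phi_0$ is constant. So $h=k\phi_0\tau^{j-1}+\cdots$ with $k\neq0$.

Both $h$ and $h_0$ are linear combinations of $1$ and the eight functions $\wp(x\pm t-\omega)$, $\omega\in E_2$. If $4t_*\notin\Lambda$, these functions have distinct poles on the curve $t=t_*$, so such a combination is determined by its restriction to the curve. Hence $m=0$, $j=1$ and $h=kh_0$.

If $4t_*\in\Lambda$, then \eqref{h0} gives $m=1$ and $\phi_0=-2\wp_*'(x-t_*)$. This function has triple poles, whereas $h(\cdot,t_*)$ has at most double poles. So $j\geq2$. A function $f_1(x-t)+f_2(x+t)$ which vanishes to second order on a horizontal curve is identically zero. Applied to $h$, this gives $j=2$. Applied to $h-kh_0$, it gives the result.
\end{proof}

\begin{lemma}\label{lem:Bconst}
If $X$ vanishes on no horizontal curve and $Y$ on no vertical curve, then $B$ is constant.
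\end{lemma}

\begin{proof}
The functions
\[
\varphi_x^2=-s'(x)X/\lambda,\qquad \varphi_t^2=s'(t)Y/\lambda,\qquad \varphi_x\varphi_t=h
\]
are meromorphic on $E\times E$, and hence so is the square of $B=(\varphi_{tt}-\varphi_{xx})/\lambda$. We show that $B^2$ has no pole along any curve which is not vertical, working near a generic point of the curve.

Along a horizontal curve, $X$ has order zero. If $s_2$ is finite there, then $\varphi_x$ is holomorphic and non-zero, and $\varphi_t=h/\varphi_x$ is holomorphic. If $s_2$ has a pole, then $\lambda$ has a double pole, $\varphi_x$ has a simple zero, and $\varphi_t$ has at most a simple pole. In both cases $B$ is holomorphic.

Along an oblique curve on which $\lambda\neq0$, lemma~\ref{lem:orders} shows that $\varphi_x$ and $\varphi_t$ are holomorphic, and so is $B$.

The remaining curves are $t=\pm x+\omega$. By the same lemma, the closed form $d\varphi$ is meromorphic with at most a simple pole along such a curve. So $\varphi=m\log\lambda+\phi$, with $m$ constant and $\phi$ holomorphic. The first term solves \eqref{epd} and contributes the constant $2m$ to $B$. Thus $\phi$ also solves the first equation of \eqref{epd}. On the curve we have $\lambda=0$ and $s'(t)=\pm s'(x)$, so this equation gives $\phi_t=\pm\phi_x$ there. Applying the tangential derivative $\partial_x\pm\partial_t$, we get $\phi_{tt}=\phi_{xx}$ on the curve. Again $B$ is holomorphic.

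It follows that $B^2$ does not depend on $t$. By symmetry, it does not depend on $x$ either.
\end{proof}

\begin{proposition}\label{prop:roundsol}
Up to an additive constant, the stream function has one of the forms
\begin{align}
\psi&=m\,(s_1+s_2)+\langle e,\gamma\rangle, && m\in\mathbb R,\ e\in\mathbb R^3,\label{alt1}\\
\psi&=m\sqrt{(\nu-s_1)(\nu-s_2)}, && m\in\mathbb R,\ \nu\in\mathbb R\setminus[\alpha_1,\alpha_3].\label{alt2}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $B=2m$ is constant. Then $\varphi-m\log\lambda$ solves \eqref{epd} with zero field. For zero field, \eqref{eq1} and \eqref{eq2} are the Killing equations for $a\partial_x+b\partial_y$. The stream function of a Killing field of $g_0$ is linear in $\gamma$, so we obtain \eqref{alt1}.

Otherwise $h=kh_0$ by the two lemmas. The constant $k$ is real and non-zero, since $h$ and $h_0$ are both imaginary for real $x$ and imaginary $t$. Integrating \eqref{XY}, we get
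\[
X=k\,s'(x)\Bigl(\frac1{s_1-s_2}+f(x)\Bigr),\qquad
Y=-k\,s'(t)\Bigl(\frac1{s_1-s_2}-\tilde f(t)\Bigr),
\]
and \eqref{XYround} becomes $f-\tilde f=f\tilde f\,(s_1-s_2)$. Moreover,
\[
\psi_x^2=-k\,s'(x)^2\bigl(1+f\,(s_1-s_2)\bigr),\qquad \psi_x\psi_t=-k\,s'(x)s'(t).
\]
If $f\equiv0$, then $\psi$ is a multiple of $s_1+s_2$. If not, then $s_1+1/f=s_2+1/\tilde f$ is a constant $\nu$, which is real because $X$ is real on the real locus. In this case
\[
\psi_x^2=-k\,s'(x)^2\,\frac{\nu-s_2}{\nu-s_1}.
\]
The left-hand side is non-negative, so $\nu$ lies in neither of the intervals $(\alpha_1,\alpha_2)$ and $(\alpha_2,\alpha_3)$. If $\nu=\alpha_i$, then $\psi$ is a multiple of $\gamma_i$ by \eqref{sc}. Otherwise we obtain \eqref{alt2}.
\end{proof}

\paragraph{Transforming Back.} We now return to the original solution.

\begin{proposition}\label{prop:deg1}
If $\delta=1$, the system belongs to the first or to the second family.
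\end{proposition}

\begin{proof}
The solution \eqref{alt2} is \eqref{phiII} with $d=|\nu-s|$, and \eqref{alt1} has constant field. If $\xi$ is affine, the metric is round and we are done.

Otherwise, $\xi$ is a positive multiple of $1/(\mu-s)$ plus a constant, with $\mu\notin[\alpha_1,\alpha_3]$. Rescaling the metric preserves both families, so we may take $\xi=1/(\mu-s)$. Then $g=g_0/q$ with $q=(\mu-s_1)(\mu-s_2)$. By \eqref{sc}, $q=\langle A\gamma,\gamma\rangle$, where $A=\chi(\mu)\operatorname{diag}(\mu-\alpha_i)^{-1}$ is positive definite.

Lemma~\ref{lem:mob} takes \eqref{alt2} to \eqref{phiII} with $d=|(\nu-s)(\mu-s)|$, which is in the second family. By \eqref{mobpsi} and \eqref{sc}, it takes the stream functions $s_1+s_2$ and $\gamma_i$ to constant multiples of $1/\sqrt q$ and $\gamma_i/\sqrt q$. So \eqref{alt1} goes to $\ell/\sqrt q$, with $\ell$ affine in $\gamma$.

To find the field, we compare with proposition~\ref{prop:famI}, applied to the field $\ell/\sqrt q$. We have $\hat A=\chi(\mu)\operatorname{diag}(\mu-\alpha_i)$. By \eqref{roundform}, the trace-free part of the leading term of that integral is therefore a non-zero constant multiple of the trace-free part of $F_2$. Its linear term has a non-zero constant multiple of $\ell/\sqrt q$ as its stream function. Equation \eqref{eq2} determines the field linearly from the stream function. Hence our field is a constant multiple of $\ell/\sqrt q$, as in \eqref{famI}.
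\end{proof}

\paragraph{Summary.} Lemma~\ref{lem:const} and proposition~\ref{prop:rev} deal with cases (T) and (R), and propositions~\ref{prop:deg2} and~\ref{prop:deg1} with case (S). Together with propositions~\ref{prop:famI} and~\ref{prop:famII}, they prove the following theorem.

\begin{theorem}\label{thm:main}
Let $g$ be a smooth Riemannian metric and $B\not\equiv0$ a smooth function on a closed, connected, oriented surface $M$. The magnetic geodesic flow has a non-trivial first integral of degree at most two in the momenta if and only if one of the following holds.
\begin{itemize}
\item The flow has a linear integral.
\item $M$ is a sphere and, up to a diffeomorphism, $(g,B)$ is given by \eqref{famI}.
\item $M$ is a sphere and, up to a diffeomorphism, $(g,B)$ is given by \eqref{famII}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:round}
On the round unit sphere, a smooth field $B\not\equiv0$ has a non-trivial integral of degree at most two if and only if it is axially symmetric or $B=\pm\langle A\gamma,\gamma\rangle^{-3/2}$ with $A$ positive definite. In the latter case, there is no linear integral when the eigenvalues of $A$ are distinct.
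\end{corollary}

\begin{proof}
A linear integral exists precisely when $B$ is invariant under a one-parameter group of rotations. With proposition~\ref{prop:round}, this gives sufficiency and the last statement.

Conversely, in case (R) with $m\neq0$, the round metric has $A_1=A_3$, so that $B$ is constant by \eqref{Brev}. In case (S), recall that every quadratic integral of the round geodesic flow has the form $\sum_i\alpha_iL_i^2$ in suitable axes. By \eqref{roundform}, we may then take $\xi=s$. By proposition~\ref{prop:roundsol}, the field is either constant or a multiple of $\bigl((\nu-s_1)(\nu-s_2)\bigr)^{-3/2}$.
\end{proof}

\section{Conclusions and Outlook}\label{sec:outlook}

We have classified the magnetic geodesic flows with a quadratic integral on closed oriented surfaces, and found that the sphere is the only surface on which such a flow can lack a linear integral. We end with two applications and an open question.

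\paragraph{Geodesic Flows on Circle Bundles.} When the flux of $\sigma$ lies in $2\pi\mathbb Z$, it is the curvature of a connection $\theta$ on a circle bundle over $M$. The reduction of the geodesic flow of the Kaluza-Klein metric $g+\theta^2$ at fiber momentum $p_\theta$ is the magnetic flow of $p_\theta\sigma$. The integrals above lift to $F_2+p_\theta F_1+p_\theta^2F_0$, so that both families give Liouville integrable geodesic flows on closed three-manifolds.

\paragraph{An Anisotropic Monopole.} Consider a charged particle in $\mathbb R^3\setminus\{0\}$ in the divergence-free field $\kappa\,\langle A\mathbf x,\mathbf x\rangle^{-3/2}\,\mathbf x$. In the time $d\tau=dt/|\mathbf x|^2$, the vectors $\gamma=\mathbf x/|\mathbf x|$ and $L=\mathbf x\times\dot{\mathbf x}$ satisfy \eqref{vec} with $\varrho=1$ and $\beta=\kappa q^{-3/2}$. So the energy, $|L|^2$ and the function $F$ of proposition~\ref{prop:round} are all conserved.

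\paragraph{Higher Degrees.} Our proof depends on the Liouville form \eqref{liouville} and says nothing about integrals of degree three or more. We do not know whether a magnetic geodesic flow on the sphere, with non-zero field, can have such an integral on all energy levels without having one of degree at most two.

\appendix

\section{Sphero-Conical Coordinates}\label{app}

The material in this appendix is classical; see \cite{BMF1998} and \cite{WW1927}. Let $\alpha_1<\alpha_2<\alpha_3$ and $\chi(s)=\prod_i(s-\alpha_i)$. The coordinates $s_1\in[\alpha_2,\alpha_3]$ and $s_2\in[\alpha_1,\alpha_2]$ of a point $\gamma\in S^2$ are defined by
\begin{equation}\label{sc}
(s-s_1)(s-s_2)=\sum_i\gamma_i^2\prod_{j\neq i}(s-\alpha_j)\qquad\text{for all }s .
\end{equation}
In particular, $\gamma_i^2$ is a constant multiple of $(\alpha_i-s_1)(\alpha_i-s_2)$, and symmetric polynomials in $s_1,s_2$ are polynomials in $\gamma$.

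The non-constant solution of $s'^2=-4\chi(s)$ with $s(0)=\alpha_2$ is an even elliptic function of order two. Its period lattice is rectangular, and we write it as $\frac12\Lambda$. Every rectangular lattice arises in this way, with $s(z)=-\wp_*\bigl(z+(L_1+iL_2)/4\bigr)$. The formulas $s_1=s(x)$ and $s_2=s(iy)$ identify $(\mathbb C/\Lambda)/\{\pm1\}$ with the unit sphere, and
\begin{equation}\label{roundform}
g_0=(s_1-s_2)(dx^2+dy^2),\qquad \sum_i\alpha_iL_i^2=\frac{s_2\,p_1^2+s_1\,p_2^2}{s_1-s_2},
\end{equation}
where the $L_i$ in the second formula are the components of $L=\gamma\times p$.

Since $g_0$ has curvature one, $(\partial_x^2+\partial_y^2)\log(s_1-s_2)=-2(s_1-s_2)$. The second equality in \eqref{h0} is the addition theorem for $\wp_*$, which applies because $s$ is a fractional-linear function of $\wp_*$. Lastly, $\wp_*(z)$ differs from $\sum_{\omega\in E_2}\wp(z-\omega)$ by a constant.

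\begin{thebibliography}{99}

\bibitem[Agapov, Bialy and Mironov(2017)]{ABM2017}
S.~V. Agapov, M.~Bialy and A.~E. Mironov, Integrable magnetic geodesic flows on 2-torus: new examples via quasi-linear system of PDEs, \emph{Comm. Math. Phys.} \textbf{351}, 993--1007; arXiv:1605.04234.

\bibitem[Agapov and Valyuzhenich(2019)]{AV2019}
S.~Agapov and A.~Valyuzhenich, Polynomial integrals of magnetic geodesic flows on the 2-torus on several energy levels, \emph{Discrete Contin. Dyn. Syst.} \textbf{39}; arXiv:1812.01290.

\bibitem[Birkhoff(1927)]{Bi1927}
G.~D. Birkhoff, \emph{Dynamical Systems}, Amer. Math. Soc. Colloq. Publ. \textbf{9}.

\bibitem[Bolsinov, Matveev and Fomenko(1998)]{BMF1998}
A.~V. Bolsinov, V.~S. Matveev and A.~T. Fomenko, Two-dimensional Riemannian metrics with integrable geodesic flows. Local and global geometry, \emph{Sb. Math.} \textbf{189}, 1441--1466.

\bibitem[Bolsinov et al.(2018)]{BMMT2018}
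A.~Bolsinov, V.~Matveev, E.~Miranda and S.~Tabachnikov, Open problems, questions, and challenges in finite-dimensional integrable systems, \emph{Phil. Trans. R. Soc. A} \textbf{376}; arXiv:1804.03737.

\bibitem[Dorizzi et al.(1985)]{DGRW1985}
B.~Dorizzi, B.~Grammaticos, A.~Ramani and P.~Winternitz, Integrable Hamiltonian systems with velocity-dependent potentials, \emph{J. Math. Phys.} \textbf{26}, 3070--3079.

\bibitem[Dragovi\'c, Gaji\'c and Jovanovi\'c(2026)]{DGJ2026}
V.~Dragovi\'c, B.~Gaji\'c and B.~Jovanovi\'c, The Zhukovskiy-Volterra gyroscope: geometry and reduction, arXiv:2611.07789.

\bibitem[Ferapontov and Fordy(1997)]{FF1997}
E.~V. Ferapontov and A.~P. Fordy, Non-homogeneous systems of hydrodynamic type, related to quadratic Hamiltonians with electromagnetic term, \emph{Physica D} \textbf{108}, 350--364.

\bibitem[Kiyohara(1991)]{Ki1991}
K.~Kiyohara, Compact Liouville surfaces, \emph{J. Math. Soc. Japan} \textbf{43}, 555--591.

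\bibitem[Kolokoltsov(1982)]{Ko1982}
V.~N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46}, 994--1010.

\bibitem[Marikhin(2013)]{Ma2013}
V.~G. Marikhin, On the two-dimensional classical motion of a charged particle in an electromagnetic field with an additional quadratic integral of motion, \emph{JETP Lett.} \textbf{97}.

\bibitem[Marikhin and Sokolov(2006)]{MS2006}
V.~G. Marikhin and V.~V. Sokolov, Pairs of commuting Hamiltonians quadratic in the momenta, \emph{Theoret. Math. Phys.} \textbf{149}, 1425--1436.

\bibitem[Taimanov(2016)]{Ta2016}
I.~A. Taimanov, On first integrals of geodesic flows on a two-torus, \emph{Proc. Steklov Inst. Math.} \textbf{295}; arXiv:1610.04822.

\bibitem[Veselov and Ye(2020)]{VY2020}
A.~P. Veselov and Y.~Ye, Integrable generalisations of Dirac magnetic monopole, \emph{J. Phys. A} \textbf{53}; arXiv:2006.06304.

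\bibitem[Whittaker and Watson(1927)]{WW1927}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press.

\bibitem[Yehia(1992)]{Ye1992}
H.~M. Yehia, Generalized natural mechanical systems of two degrees of freedom with quadratic integrals, \emph{J. Phys. A} \textbf{25}, 197--221.

\end{thebibliography}

\end{document}
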